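\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title{\bf On the phase portrait of a meromorphic vector field on the complex plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which flows on the plane are topologically equivalent to an equation $\dot z=f(z)$ with $f$ entire or meromorphic in $\C$. Three topological conditions are necessary and sufficient: one on the singular points, one on the limit sets, and one on the orbits that tend to infinity. No finiteness assumption is made on the singular points or on the separatrices.
\end{abstract}

\section{Introduction}

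A basic problem on complex differential equations is to recognize their phase portraits among all planar ones. In this paper we solve it for
\begin{equation}\label{eq:main}
\frac{dz}{dt}=f(z),\qquad t\in\R,
\end{equation}
where $f\not\equiv0$ is an arbitrary entire function or, more generally, a meromorphic function in $\C$.

The local theory is classical. The zeros of $f$ are nodes, centers or elliptic points, and its poles are saddles \cite{GGJ}. Globally, polynomial fields were classified in \cite{DES,BD}. For rational fields, Dias and Garijo \cite{DG} characterized the possible separatrix graphs, extending work of Muci\~no-Raymundo \cite{M}. These results rest on a decomposition of the sphere into finitely many zones, which are rectified and glued back together. Two difficulties appear when $f$ is transcendental. The separatrices need not form a locally finite graph. Moreover, a surface obtained by gluing may be conformally a disc rather than the plane.

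Two transcendental cases have received particular attention. The first is that of entire $f$. Broughan \cite{Br} and Kainz and Lebiedz \cite{KL} described the boundaries of basins and elliptic sectors, and Langley \cite{L} proved that infinitely many orbits reach infinity in finite time. The second is that of fields without zeros, whose orbits are level curves of a harmonic function. Kaplan \cite{K} proved that every regular curve family in the plane is homeomorphic to such a family in the disc or in the plane, and Boothby \cite{Bo} allowed saddles; see also \cite{JM}. Alvarez-Parrilla and Muci\~no-Raymundo \cite{AM} classified the fields $e^{Q}/P$ with $P$ and $Q$ polynomials.

Our goal is a characterization that covers every $f$. Roughly speaking, a flow is \emph{admissible} if
\begin{enumerate}[label=(\alph*)]
\item its singular points are nodes, centers, elliptic points or saddles;
\item every transversal meets uncountably many orbits that are periodic or converge in both directions;
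\item only countably many half-orbits tending to infinity are blocked.
\end{enumerate}
A half-orbit is \emph{blocked} when the transversals leaving it on one side cannot get away from the orbits through a fixed disc. Precise definitions are given in \S\ref{sec:adm}.

\begin{thmA}
A flow on the plane is topologically equivalent to \eqref{eq:main} for some meromorphic function $f$ in $\C$ if and only if it is admissible. It is topologically equivalent to \eqref{eq:main} for some entire function $f$ if and only if it is admissible and has no saddles.
\end{thmA}

The next result shows that condition (c) is exactly what distinguishes the plane from the other simply connected domains.

\begin{thmB}
A flow on the plane is topologically equivalent to a meromorphic vector field on some simply connected domain of $\C$ if and only if it satisfies (a) and (b).
\end{thmB}

As in \cite{DG}, we construct a flat structure and then uniformize it. The necessity of (c) uses the length--area argument behind the star theorem of Gross \cite{N2}. Building a closed form from transversals goes back to Calabi \cite{C}. The estimate in \S\ref{sub:test} imitates the parabolicity of surfaces with finitely many logarithmic ends, due to Nevanlinna \cite{N1}. The main work is to fit arbitrarily large pieces of such ends into an arbitrary admissible flow.

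Section \ref{sec:pre} collects facts on transversals and transverse measures. In \S\ref{sec:adm} we define admissible flows and show that \eqref{eq:main} is admissible. The converse and Theorem B are proved in \S\ref{sec:char}. The choice of the transverse measure is carried out in the Appendix.

\section{Preliminaries}\label{sec:pre}

Flows are continuous, and a topological equivalence is a homeomorphism that preserves oriented orbits. By the flow of \eqref{eq:main} we mean that of the bounded smooth field $f/(1+|f|^2)$. A singular point is \emph{standard} if the flow near it is equivalent to one of the following near $0$:
\[
\begin{array}{llll}
\dot z=\pm z & \text{(\emph{node})},\qquad & \dot z=z^k,\ k\ge2 & \text{(\emph{elliptic point})},\\
\dot z=\pm iz & \text{(\emph{center})}, & \dot z=z^{-k},\ k\ge1 & \text{(\emph{saddle})}.
\end{array}
\]
Nodes, centers and elliptic points are called \emph{equilibria}. The small orbits that tend to an elliptic point in both directions bound regions called \emph{petals}, which form $2k-2$ nested families shrinking to the point. Zeros and poles of $f$ are standard \cite{GGJ}.

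From now on all singular points are standard. They form a discrete set, so only countably many orbits tend to saddles. We write $\Sigma$ for the plane without the equilibria and $\Sigma^*$ for the set of regular points. An orbit is \emph{tame} if it is periodic, or if each of its two halves tends to an equilibrium or to $\infty$.

Every regular point has a flow box \cite{W}. We call the left side of an orbit its \emph{upper} side. An \emph{upward transversal} is a path in $\Sigma^*$ that crosses the orbits strictly monotonically towards that side in every flow box. Downward transversals are defined likewise. Transversal arcs and closed transversals are understood to be simple. A \emph{ray} is a simple transversal, parametrized by $[0,\infty)$, that leaves every compact subset of $\Sigma$.

We constantly use the following operation, called \emph{sliding}. Suppose a path consists of upward transversals (at least one) and arcs of orbits, the latter traversed in either direction. By tilting the arcs of orbits inside flow boxes we obtain an upward transversal with the same endpoints, as close to the path as we wish. Erasing loops makes it simple. A closed path of this kind gives a closed transversal through any one of its points.

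A \emph{transverse measure} assigns to each transversal a locally finite measure without atoms, invariantly under motion along orbits. It is \emph{full} if every transversal arc has positive measure. A countable sum of transverse measures with small enough positive coefficients is again a transverse measure.

\begin{lem}\label{lem:measure}
\begin{enumerate}[label=(\roman*)]
\item For any transverse measure, almost every orbit is tame.
\item If a transversal arc $J$ meets uncountably many tame orbits, then there is a transverse measure that is positive on $J$ and is carried by the orbits meeting $J$.
\end{enumerate}
Hence a full transverse measure exists if and only if every transversal arc meets uncountably many tame orbits.
\end{lem}

\begin{proof}
(i) Take a countable family of transversal arcs whose interiors meet all regular orbits. On the set of points of one such arc that return to it infinitely often, the return map is injective and preserves a finite measure. Almost all these points are therefore recurrent. Successive returns are monotone by the Jordan curve theorem, so recurrent points are periodic. Thus almost every non-periodic half-orbit has no regular limit point. Its limit set in the sphere is then connected and countable, hence a single point. Finally, the orbits tending to saddles have measure zero.

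(ii) The points of $J$ with tame orbit form an uncountable Borel set, which carries a probability measure $\nu$ without atoms. Cover $\Sigma^*$ by the interiors of compact flow boxes $B_1,B_2,\dots$. The orbit $\gamma_p$ of such a point $p$ crosses $B_j$ in a finite number $n_j(p)$ of arcs. Choose $m_j$ so large that $A=\{p:n_j(p)\le m_j\text{ for all }j\}$ has positive $\nu$-measure. Then
\[
\mu(\tau)=\int_A\#(\gamma_p\cap\tau)\,d\nu(p)
\]
is the required transverse measure. Summing over a countable basis of arcs gives the last assertion.
\end{proof}

\section{Definition of an admissible flow}\label{sec:adm}

Let $D$ be a closed topological disc. A regular point is \emph{remote from $D$} if it lies on a closed transversal disjoint from $D$, or if all the orbits through some neighborhood of it are disjoint from $D$. The local models show the following. From any regular point close enough to an equilibrium outside $D$, remote points can be reached both upward and downward without meeting $D$.

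Let $\gamma$ be a forward or backward half-orbit tending to $\infty$. Its \emph{tail} with respect to $D$ is the unbounded component of $\gamma\setminus D$. We say that $\gamma$ is \emph{blocked above} if, for some $D$, no upward transversal arc disjoint from $D$ joins the tail of $\gamma$ to a point remote from $D$. The same then holds for every larger disc. We define \emph{blocked below} using downward arcs, and call $\gamma$ \emph{blocked} if it is blocked above or below.

\begin{defn}
A flow on the plane is \emph{admissible} if
\begin{enumerate}[label=(\alph*)]
\item all its singular points are standard;
\item every transversal arc meets uncountably many tame orbits;
\item at most countably many orbits have a blocked half-orbit.
\end{enumerate}
\end{defn}

\begin{rem}
Condition (c) is automatic when only countably many orbits tend to $\infty$. It does not follow from (a) and (b). Consider the orbits of $(\dot x,\dot y)=(y,1-y^2)$, a backward half-orbit in $\{y>1\}$, and a large round disc $D$ centered at $0$. A downward transversal that starts on the tail and avoids $D$ meets only orbits that pass through $D$, and there are no closed transversals. All these half-orbits are therefore blocked.
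\end{rem}

\begin{lem}\label{lem:nec}
If $f$ is meromorphic in $\C$, then the flow of \eqref{eq:main} is admissible.
\end{lem}

\begin{proof}
Write $dz/f=dx+i\,dy$. Then $|dy|$ is a full transverse measure, which gives (b). The orbits of $if$ are upward transversals. We call them \emph{verticals}; Lemma \ref{lem:measure} applies to them with the measure $|dx|$.

\emph{Almost every half-orbit tending to $\infty$ has infinite length in the metric $|dz/f|$.} It is enough to consider a measurable subset $A$ of a transversal arc whose half-orbits $\gamma_p$ never return to that arc, tend to $\infty$, and have length at most $M$. Put $\rho(z)=1/((|z|+2)\log(|z|+2))$. This function is square integrable, and its integral along every $\gamma_p$ is infinite. The half-orbits are disjoint, so the Cauchy--Schwarz inequality gives
\[
\int_A\int_{\gamma_p}\rho\,|dz|\,dy\le (M|A|)^{1/2}\,\|\rho\|_{L^2(\C)}.
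\]
Hence $|A|=0$. The same statement holds for verticals.

Suppose that (c) fails. By symmetry, we may assume that uncountably many forward half-orbits are blocked above with respect to a single round disc $D$ with no singular point on its boundary. Three of their tails cross a common transversal arc $J$ outside $D$. After their last crossings they bound, together with $J$, two disjoint forward invariant regions. One of these regions misses $D$. Let $\gamma_0$ be its lower boundary orbit, and let $\gamma$ be a typical forward half-orbit entering it through $J$. Then $\gamma$ avoids $D$ and is reached from $\gamma_0$ by going up $J$. By sliding, it suffices to reach a remote point from $\gamma$ using orbits and upward transversals outside $D$.

This can be done if $\gamma$ tends to an equilibrium. So assume that it tends to $\infty$, with infinite length. If a vertical arc outside $D$ goes from $\gamma$ back to $\gamma$, we obtain a closed transversal and are done. Otherwise the upward verticals from $\gamma$ that meet $D$ arrive at distinct points of $\partial D$, and so they have finite measure. Hence there is a typical vertical $\tau$ that starts on $\gamma$ and avoids $D$. Again we may assume that it tends to $\infty$ with infinite length.

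Now apply the same argument to the orbits through $\tau$. Either we find a closed transversal, or a set of positive measure of these orbits misses $D$ entirely, each crossing $\tau$ once. If one of them is periodic, so are its neighbors, and its points are remote. If one tends to an equilibrium, we are done as before. Otherwise three of them are properly embedded lines. They bound two disjoint invariant open sets meeting $\tau$. One of these sets misses $D$, so it consists of remote points. In every case $\gamma_0$ is not blocked above with respect to $D$, a contradiction.
\end{proof}

\section{Realization of an admissible flow by a meromorphic vector field}\label{sec:char}

Fix an admissible flow. We construct the two parts $dx$ and $dy$ of the form $dz/f$ in the following steps.
\begin{enumerate}
\item Choose the transverse measure $|dy|$ so that many rays have infinite length (\S\ref{sub:rays}).
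\item Build approximations to $dx$ from finitely many weighted bands around transversals (\S\ref{sub:bands}).
\item Analyze the orbits in the complement of these bands (\S\ref{sub:chords}), and place new bands there (\S\ref{sub:channels}).
\item Give the new bands large weights and obtain a function with small Dirichlet integral (\S\ref{sub:test}).
\item Iterate, and conclude that the limit surface is $\C$ (\S\ref{sub:final}).
\end{enumerate}

\subsection{Long rays}\label{sub:rays}

A half-orbit is \emph{escaping} if it tends to an equilibrium, or if it tends to $\infty$ and is not blocked. Given a transverse measure, the \emph{length} of a transversal is its measure, and a ray is \emph{long} if its length is infinite.

\begin{pro}\label{pro:rays}
There is a full transverse measure with the following properties.
\begin{enumerate}[label=(\roman*)]
\item An upward and a downward long ray start at every regular point.
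\item If $\gamma$ is an escaping half-orbit and $K\subset\Sigma$ is compact, then an upward and a downward long ray start on $\gamma$ and avoid $K$.
\item Every ray that tends to a center, or to an elliptic point inside a petal, is long.
\end{enumerate}
\end{pro}

The proof is in the Appendix. We fix this measure, and denote by $y$ its local primitive, increasing upward. By Lemma \ref{lem:measure} and (c), almost every non-periodic half-orbit is escaping.

The orbit foliation of $\Sigma^*$ has a transverse foliation \cite{HH}, so $\Sigma^*$ has a locally finite subdivision into flow boxes. We identify them with Euclidean rectangles with vertical coordinate $y$, glued piecewise linearly. All transversals and maps below are piecewise linear in this structure. This can be arranged by moving points along orbits, which does not change lengths.

A \emph{line} is a simple transversal whose two halves are long rays. Along any ray, on either side and in any neighborhood of it, there runs a parallel ray of the same length. So if a long ray meets one of finitely many disjoint lines, we may stop it just before the first meeting and continue it parallel to that line. We call this \emph{following} the line. The result is a long ray disjoint from all the lines.

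\subsection{Bands and scaffolds}\label{sub:bands}

A \emph{band} is an immersion $b:[0,1]\times C\to\Sigma^*$, where $C$ is a circle or $\R$, with two properties. Each $b(\cdot,t)$ runs forward along an orbit, and each $b(s,\cdot)$ is an upward transversal parametrized by length. The band is \emph{closed} if $C$ is a circle. If $C=\R$, we require $b$ to be proper as a map to $\Sigma$ and injective outside a compact set. The form $\beta_b=b_*(ds)$, extended by zero, is closed on $\Sigma$. It is positive on forward directions inside the band.

A \emph{scaffold} is a finite family of bands with positive weights $w_b$, such that any two ends of bands are eventually disjoint or eventually equal. We put the bands in general position, so that their union $T$, the \emph{support}, is a surface with boundary. With $\beta=\sum w_b\beta_b$, the metric $\beta^2+dy^2$ makes $T$ a finite union of compact Euclidean polygons and vertical half-strips.

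The form $\beta$ vanishes along $\partial T$. This boundary consists of finitely many maximal transversals, called \emph{walls}. A wall is a compact arc, a long ray, a line or a closed transversal.

\begin{lem}\label{lem:cover}
Given a scaffold and a compact set $K\subset\Sigma^*$, one can add finitely many bands, with arbitrary weights, to obtain a scaffold whose support is connected and contains $K$ in its interior.
\end{lem}

\begin{proof}
Enlarge $K$ so that it is connected and meets every band, and cover it by the interiors of finitely many flow boxes. We treat the boxes in turn. From the center of a box draw an upward and a downward long ray. If one of them meets a non-closed band already present, stop it there and continue along that band. If the two newly drawn parts meet, replace the whole curve by a closed transversal through the center. Thicken the result to a band that contains the box, and whose ends are thin or coincide with old ends.
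\end{proof}

The next proposition is the heart of the proof.

\begin{pro}\label{pro:main}
Consider a scaffold with connected support, a compact set $K$ in the interior of the support, and $\varepsilon>0$. One can add finitely many closed bands with arbitrarily small weights, and then finitely many bands that meet no other band, so that the following holds for the new support $T'$. There is a continuous function $\varphi$ on the plane such that
\begin{enumerate}[label=(\roman*)]
\item $\varphi$ has compact support, is constant near each equilibrium, and satisfies $\varphi\ge1/2$ on $K$;
\item $\varphi$ is Lipschitz on $T'$, and its Dirichlet integral over $T'$ is less than $\varepsilon$;
\item outside $T'$ we have $d\varphi=h\,dy$ with $h$ bounded.
\end{enumerate}
\end{pro}

Its proof occupies \S\S\ref{sub:chords}--\ref{sub:test}.

\subsection{Chords and corridors}\label{sub:chords}

Let $T$ be the given connected support. If a simple closed curve does not meet the interior of $T$, its \emph{far side} is the side that does not contain that interior. Let $H$ be obtained from $\Sigma\setminus T$ by removing the far sides of the closed walls.

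Let $c\subset H$ be a closed transversal. Its far side lies in $H$, apart from equilibria. Almost every half-orbit that enters the far side from $c$ stays there and is escaping. Proposition \ref{pro:rays}(ii) with $K=c$, followed by sliding, gives:
\begin{equation}\label{eq:far}
\text{\emph{long rays of both directions leave $c$ on its far side, near any point.}}
\end{equation}

A \emph{chord} is a maximal arc of an orbit in $H$ that issues from an interior point of a wall. That point is its \emph{foot}. The chord is \emph{finite} if it ends at a second foot. Almost every chord is finite or escaping.

Two finite chords between the same walls $W$ and $W'$ form a simple closed curve together with arcs of $W$ and $W'$. Its far side lies above one chord and below the other. Say that the two chords belong to the same \emph{family} if this far side is a bounded disc. For disjoint arcs of $W$ the far sides are disjoint, so at most one of them is unbounded. Hence there are at most two families for each pair of walls. A finite chord whose foot lies between two feet of a family cannot leave the corresponding disc, so it belongs to that family.

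Suppose that almost every point of an open interval $I\subset W$ is a foot of a given family. The union of the discs between these chords is the \emph{corridor} over $I$. For $z$ in the corridor, let $u(z)\in I$ be the supremum of the feet of the chords lying below $z$. The function $u$ is constant along arcs of orbits. A transversal in the corridor from $z$ to $z'$ crosses all the chords in between, so
\begin{equation}\label{eq:u}
\text{its length is at least } |u(z)-u(z')|.
\end{equation}
In particular, suppose that $I$ is unbounded, and cut off an unbounded part of the corridor by a chord. A compact transversal in $H$ can enter that part only by crossing this chord.

Call a chord \emph{free} if both an upward and a downward long ray contained in $H$ start on it.

\begin{lem}\label{lem:free}
Every escaping chord is free.
\end{lem}

\begin{proof}
Suppose that no downward long ray in $H$ starts on the escaping chord $\gamma_0$. Then the downward rays of Proposition \ref{pro:rays}(ii) meet walls, and they do so outside arbitrarily large compact sets. The first wall met cannot be infinite downward, since we could then continue parallel to it. Hence some wall $W_1$, infinite upward, is reached from $\gamma_0$ at arbitrarily high points by downward transversals in $H$.

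If $W_1$ has an escaping chord $\gamma_1$, we can descend along $W_1$ to it and repeat the argument, obtaining a wall $W_2$, and so on. No wall occurs twice. Otherwise we could reach a closed transversal in $H$, and then a downward long ray by \eqref{eq:far}. So we arrive at a wall $W_j$ without escaping chords.

Almost every chord of $W_j$ is finite, and there are finitely many families. Hence there is a corridor over a final half-line of $W_j$. Take a chord of this corridor so high that $\gamma_{j-1}$ does not meet the part above it. A downward transversal from $\gamma_{j-1}$ cannot enter that part, because it would have to cross the chord upward. This contradicts the choice of $W_j$. The upward case is symmetric.
\end{proof}

We now add the closed bands of Proposition \ref{pro:main}.

\begin{lem}\label{lem:normal}
After adding finitely many closed bands with arbitrary weights, we may assume the following. Whenever a closed transversal $c\subset H$ meets a chord, some long ray in $H$, upward or downward, leaves $c$ and stays on the side of $T$.
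\end{lem}

\begin{proof}
Suppose that $c$ violates this, and that it meets a chord with foot $p\in W$. That chord is free by \eqref{eq:far}. Push $c$ along the chord until it touches $W$ near $p$, and add a thin closed band around it. Its far side is thereby removed from $H$. The wall $W$ is replaced by three non-closed walls: its part above $p$, its part below $p$, and an arc along the new band.

None of the three has a free chord. Indeed, consider an upward long ray from a chord of the first, a downward one from a chord of the second, or either kind from a chord of the third. By sliding, each would give a long ray from $c$ on the side of $T$. The other walls gain no free chords. So the number of walls having a free chord decreases, and the process stops.
\end{proof}

We keep the notation $T$ and $H$ for the enlarged scaffold. By sliding along a wall, the feet of the chords that carry an upward long ray in $H$ form an initial segment of the wall. Those that carry a downward one form a final segment. Hence the feet of free chords form an interval. If it has positive length, we call it a \emph{free interval}.

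Split each family according to which of the two kinds of rays its chords carry. This gives at most three consecutive subfamilies. Consider a subfamily of non-free chords with more than one member. Its feet span open intervals $I\subset W$ and $I'\subset W'$, all of whose chords are non-free. By Lemma \ref{lem:free}, almost all of them are finite, and so belong to the subfamily. Thus we have a corridor, and its chords identify $I$ with $I'$ by a translation. From now on we consider only these finitely many corridors. They are pairwise disjoint.

Up to a finite set, the non-closed walls are covered by the free intervals and by the sides $I,I'$ of the corridors. Let $Q\subset\partial T$ be a non-empty finite set containing this finite set and the endpoints of all these intervals. Glue each $I$ to $I'$, and let $d$ be the distance to $Q$ in the resulting flat surface. This surface consists of finitely many polygons and half-strips, and its ends are half-strips or half-cylinders. Hence $d$ is proper on $T$, and there is a constant $C$ such that for all $r>0$
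\begin{equation}\label{eq:area}
\operatorname{area}\{z\in T:d(z)<r\}\le Cr^2,\qquad
\operatorname{length}\{z\in\partial T:d(z)<r\}\le Cr.
\end{equation}

\subsection{Channels}\label{sub:channels}

Fix an integer $N\ge2$ and a number $\delta>0$. We construct finitely many disjoint lines in $H$. The two sides of a line are its \emph{banks}.

A \emph{channel} is a closed flow box $[0,1]\times L$, where $L$ is a closed and possibly unbounded interval. Its interior lies in $H$ and misses the lines. One of its transversal sides lies on a bank, and the other lies on a bank or on a wall. The arc of orbit over a finite endpoint of $L$ is a \emph{mouth}. We shall select finitely many channels with disjoint interiors. A \emph{gap} is a component of the part of a bank not covered by the selected channels.

When a new line runs lengthwise through a selected channel, we narrow the channel so that the new line becomes one of its sides.

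\subsubsection*{Channels along the free intervals}

Remove from the free intervals short neighborhoods of their finite endpoints, of total length less than $\delta$. We treat each remaining closed interval $\sigma$ in turn. We construct a line, disjoint from the previous ones, that contains a close parallel copy $\sigma'$ of $\sigma$.

From each finite endpoint of $\sigma$ draw a long ray in $H$: an upward ray $U$ from the upper endpoint and a downward ray $V$ from the lower one. Let them follow any previous line they meet. Choose $\sigma'$ so close to the wall that it misses the previous lines and meets $U$ and $V$ only at its endpoints. This gives a line, unless $\sigma$ is compact and $V$ meets $U$.

In that case $\sigma'$, $U$ and $V$ contain a closed transversal $c\supset\sigma'$. Lemma \ref{lem:normal} gives a long ray that leaves $c$ on the side of $T$; say it is upward. We may assume that it starts outside $\sigma'$. Otherwise it runs between $\sigma'$ and the wall up to the top of $\sigma'$, and can be restarted there. By \eqref{eq:far}, a downward long ray leaves $c$ on the far side just below $\sigma'$. Let both rays follow any previous line they meet. They stay on opposite sides of $c$. Joining them along the arc of $c$ that contains $\sigma'$ gives the required line.

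Any line that enters the flow box between $\sigma$ and $\sigma'$ traverses it lengthwise. So $\sigma$ and the nearest line bound a channel, which we select and call a \emph{wall channel}. Let $F$ be the total number of mouths of wall channels. It does not depend on $N$ or $\delta$.

\subsubsection*{Chains of channels}

Each of these $F$ mouths is the first member of a \emph{chain} of mouths. Consecutive mouths of a chain are joined by gaps that we declare \emph{closed}; all other gaps are \emph{open}. We maintain the following property. The only corners of mouths adjacent to open gaps are the last corners of the chains.

Initially each chain has one mouth and no gap is closed. A chain is \emph{finished} when it has $N+1$ closed gaps or has been joined to another chain. We now describe the $j$-th move, for $j\ge1$. It closes one gap, of length at most $2^j\delta$.

Take an unfinished chain, its last mouth $m$, and the adjacent open gap $g$, which lies on a bank $B$. By symmetry we assume that $g$ goes upward from $m$. If $g$ has length at most $2^j\delta$, close it. Its other end is the last corner of another chain, and the two chains are now joined.

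Otherwise let $J$ be the initial part of $g$ of length $2^j\delta$. Follow the orbits from $J$ away from $B$ until they first meet a line or a wall. Apart from finitely many, they stay outside the channels. They cannot end at the foot of a non-free chord, since a chord that meets a line is free. The closed gaps and the removed parts of the free intervals have total length less than
\[
\delta+\sum_{1\le i<j}2^i\delta<2^j\delta.
\]
The first-hit map preserves length. So we can choose a half-orbit $\gamma$ from the interior of $J$ that either ends on an open gap, or is escaping and meets no line or wall. In each case we obtain a downward transversal $V$ starting on $\gamma$.

\begin{itemize}
\item If $\gamma$ ends on an open gap, that gap is not on $B$, because its bank faces the opposite way. Start $V$ just before the end of $\gamma$, and let it follow that bank downward.

\item If $\gamma$ is escaping, take a downward long ray from Proposition \ref{pro:rays}(ii). We ask it to avoid $J$, the mouths, the closed gaps, one chord of each unbounded corridor, and a large compact part of the walls. The remaining parts of the walls border wall channels or the unbounded parts of corridors. So, by \eqref{eq:u}, the ray cannot reach a wall before it meets a line. Let $V$ be the ray, stopped at its first meeting with a line if there is one. This meeting takes place in an open gap.
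\end{itemize}

Let $q$ be the first point of $\gamma$ that lies on $V$, and discard the part of $V$ before $q$. Let $m'$ be the arc of $\gamma$ from $J$ to $q$. Draw an upward long ray $U$ from $q$ that goes back along $m'$, slightly above it, and then follows $B$ upward. Then $B$, $m'$ and $U$ bound a new half-infinite channel with mouth $m'$. We select it, and close the gap between $m$ and $m'$.

Channels that bordered $B$ higher up are narrowed so as to border $U$. The gaps between them are transferred to $U$, with the same lengths and the same status. We do the same whenever $V$ follows a bank. Since following always begins in an open gap, each closed gap is transferred whole or not at all.

It remains to complete $V$ if it was stopped at a line. Unless it ends on $B$ above $m'$, let it follow that line downward. If the parallel rays are taken close enough, $U\cup V$ is a line.

If $V$ ends on $B$ above $m'$, it crosses $U$ just before its end. The parts of $U$ and $V$ between $q$ and this crossing form a closed transversal $c$. Every selected channel is connected to $T$, along its chain, without crossing $c$. So all selected channels lie on the side of $T$. So does the rest of $U$, since it borders the new channel. By \eqref{eq:far} we can let $V$ leave $c$ on the far side as a downward long ray, following any line it meets there. Such a line borders no selected channel. Again $U\cup V$ is a line.

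We add the line $U\cup V$. This completes the move, and $m'$ is the new last mouth. All chains are finished after at most $F(N+1)$ moves. Therefore
\begin{equation}\label{eq:gaps}
\text{the closed gaps have total length less than } 2^{F(N+1)+1}\delta.
\end{equation}
No line crosses a non-free chord. Also, each line is joined by an arc of an orbit in $H$ to a free interval or to an earlier line. Hence the lines and channels lie outside the corridors.

\subsection{A function with small Dirichlet integral}\label{sub:test}

On the far side of each closed wall draw a close parallel closed transversal. We treat it as one more line, and the annulus between the two as a wall channel. Thicken all the lines to thin disjoint bands of weight $2e^N$. Each bank then has a flat collar, with a coordinate $s\in[0,e^N]$ that measures distance from the bank along orbits.

The \emph{index} of a closed gap is the number of closed gaps that precede it in its chain. For two joined chains we count from the nearer end. Indices larger than $N$ are replaced by $N$, and open gaps have index $N$. Each index $k<N$ occurs at most $F$ times. A channel that is not a wall channel is adjacent to two gaps, whose indices differ by at most $1$. We give it the mean $k'$ of these two indices.

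The function $d$ is already defined on $T$, where we put $\iota=0$. We extend $d$ and $\iota$ to the collars as follows.
\begin{itemize}
\item Along a wall channel, $d=\max\{s,d(w)\}$ and $\iota=0$. Here $w$ is the point of the wall directly across the channel.
\item Along a closed gap of index $k$, $d=s$ and $\iota=k$.
\item Along any other channel, let $t\ge0$ be the length measured from its mouth, $k'$ its index, and $k$ the index of the adjacent gap on the bank in question. Put
\[
d=\max\{s,t\},\qquad \iota=\frac{sk+tk'}{s+t}.
\]
\end{itemize}
On these sets define
\[
\varphi=\max\Big\{0,\;1-\frac{\log(1+\iota+|\log d|)}{\log N}\Big\}.
\]
Then $\varphi=0$ wherever $d\le e^{-N}$, or $d\ge e^N$, or $\iota\ge N-1$. Take $\delta<e^{-N}$. Then $d(w)<e^{-N}$ at the mouths of the wall channels, so the definitions of $\varphi$ agree where the pieces meet.

The boundary values of $\varphi$ on the two sides of a channel are equal. We extend $\varphi$ across the channel so that it is constant along orbits. The boundary values on the two sides of a corridor are equal too, and there we put $\varphi(z)=\varphi(u(z))$. Everywhere else we put $\varphi=0$.

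This function is continuous. Indeed, it vanishes near the mouths, the gaps, the removed parts of the free intervals and the ends of the corridors. It also vanishes on the collars of every channel adjacent to an open gap. Its support is compact, and \eqref{eq:u} gives (iii). No finite chord passes close to an equilibrium inside a corridor, so $\varphi$ is constant near every equilibrium. On $K$ the function $|\log d|$ is bounded independently of $N$, so $\varphi\ge1/2$ there when $N$ is large.

It remains to estimate the Dirichlet integral. Below, $C$ does not depend on $N$ or $\delta$. By \eqref{eq:area}, the part of $T$ and of the collars along wall channels where $d<r$ has area at most $Cr^2$. Summing over the sets $\{e^j\le d<e^{j+1}\}$, we see that these regions contribute at most
\[
\frac{C}{\log^2N}\sum_{j\in\mathbb Z}\frac1{(1+|j|)^2}.
\]
Along any other channel we have $|\nabla\iota|+|\nabla\log d|\le C/d$. So the collar adjacent to a gap of index $k<N$ contributes at most
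\[
\frac{C}{\log^2N}\int_0^\infty\frac{dr}{r\,(1+k+|\log r|)^2}\le\frac{C}{(k+1)\log^2N},
\]
and it contributes nothing if $k=N$. There are at most $2F$ such collars for each $k<N$, so their total contribution is at most $C/\log N$.

Finally, along a closed gap $\varphi$ depends only on $s$. These collars contribute at most a constant depending on $N$ times the length in \eqref{eq:gaps}. Choosing first $N$ large and then $\delta$ small proves Proposition \ref{pro:main}. \qed

\subsection{Proof of Theorems A and B}\label{sub:final}

\begin{proof}[Proof of Theorem A]
Necessity is Lemma \ref{lem:nec}. For sufficiency we construct increasing scaffolds and functions $\varphi_n$, starting from the empty scaffold. Stage $n$ has four parts.

\begin{enumerate}
\item Let $\widehat K_n$ be a large closed disc with small open discs around its equilibria removed. Choose it to contain $\widehat K_{n-1}$ and the supports of $d\varphi_1,\dots,d\varphi_{n-1}$, and so that the interiors of the $\widehat K_n$ exhaust $\Sigma$. Remove small discs around the saddles to obtain a compact set $K_n\subset\Sigma^*$ containing $K_{n-1}$.

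\item Near each node or elliptic point of the large disc, add bands of weight $1$, disjoint from $\widehat K_n$, that are crossed by all the half-orbits arriving at that point from outside a small neighborhood. For a node use a closed band. For an elliptic point use, for each of the $2k-2$ directions of approach, a small line joining the two adjacent families of petals. It is a line by Proposition \ref{pro:rays}(iii). If one of its halves meets an old band inside a small petal, continue it along that band. It then stays in the petal, because the boundary orbit can be crossed in only one direction.

\item Apply Lemma \ref{lem:cover} to $K_n$, with small weights.

\item Apply Proposition \ref{pro:main} to $K_n$ and $\varepsilon=1/n$, with small weights on the initial closed bands. This gives a function $\varphi_n$, a support $T_n$ and a form $\beta_n$.
\end{enumerate}

No band fits inside a small disc around a saddle. Hence, from stage $n$ on, the only new bands that meet $\widehat K_n$ are those whose weights we may take as small as we like. Each of these weights is subject to finitely many smallness conditions. We choose them so that:
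\begin{itemize}
\item the local primitives of $\beta=\lim\beta_n$ converge uniformly on compact subsets of $\Sigma$, and in Lipschitz norm on compact subsets of $\Sigma^*$;
\item on $T_n\cap\operatorname{supp}d\varphi_n$, the metrics $\beta^2+dy^2$ and $\beta_n^2+dy^2$ differ by a factor of at most $2$;
\item $\int h_n^2\,\beta\wedge dy<1/n$, where the integral is over the complement of $T_n$ and $d\varphi_n=h_n\,dy$ there.
\end{itemize}

Let $x$ be a local primitive of $\beta$. Every regular point lies in the interior of a band, so $x$ is strictly increasing along orbits. Hence the maps $\zeta=x+iy$ are charts on $\Sigma^*$ that differ by translations, and the orbits are those of $d/d\zeta$.

At a saddle, $\zeta$ extends continuously and maps each of the $2k+2$ hyperbolic sectors homeomorphically onto a half-neighborhood of a point. So the saddle is a cone point, at which $d/d\zeta$ has a pole of order $k$.

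By part 2 of the stages, $|x|\to\infty$ along every half-orbit that tends to an equilibrium. Together with Proposition \ref{pro:rays}(iii), this identifies the flat structure near the equilibria. A punctured neighborhood of a node or a center is a half-infinite cylinder. A punctured neighborhood of an elliptic point is a cyclic union of $2k-2$ half-planes joined by half-strips. Such an end is conformally a punctured disc, and $d/d\zeta$ extends to the puncture with a zero, of order $1$ for a cylinder and of order $k$ otherwise; see \cite{BD} or \cite[\S\S4.2, 4.4]{DG}.

The plane is now a simply connected Riemann surface $\mathcal M$. It carries a meromorphic vector field whose oriented orbits are those of the given flow. The functions $\varphi_n$ have compact support and are at least $1/2$ on $K_1$. By the choice of weights, their Dirichlet integrals on $\mathcal M$ tend to $0$. This is impossible in the disc, by the Poincar\'e inequality. The Uniformization Theorem therefore gives a conformal isomorphism $\mathcal M\to\C$. It carries $d/d\zeta$ to a field $f(z)\,d/dz$ with $f$ meromorphic in $\C$, and it is the required equivalence.

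The poles of $f$ correspond exactly to the saddles. This proves the statement on entire functions.
\end{proof}

\begin{proof}[Proof of Theorem B]
Conditions (a) and (b) are necessary, because $|\operatorname{Im}(dz/f)|$ is a full transverse measure. Conversely, assume (a) and (b). By Remark \ref{rem:B} below, there is a full transverse measure satisfying Proposition \ref{pro:rays}(iii), and rays of both directions start at every regular point.

Thickening these rays, we cover $\Sigma^*$ by countably many properly immersed bands, now with no condition on their lengths or their ends. Add their forms with rapidly decreasing weights. Add also, with weight $1$, bands as in part 2 above that shrink to each node and elliptic point. The construction of $\mathcal M$ and of its vector field applies unchanged, and $\mathcal M$ is isomorphic to the disc or to the plane.
\end{proof}

\section*{Appendix}

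\begin{proof}[Proof of Proposition \ref{pro:rays}]
Fix a full transverse measure $\mu_0$. Call a ray \emph{potentially long} if it has infinite measure for some transverse measure.

Suppose that, for every compact $K\subset\Sigma$, a ray contains an arc all of whose orbits miss $K$. Then it is potentially long. Indeed, choose a sequence of disjoint such arcs for an exhaustion of $\Sigma$. The measures given by Lemma \ref{lem:measure}(ii), normalized to have mass $1$ on these arcs, have a locally finite sum.

This criterion applies to the rays in (iii). Near a node, a ray that winds infinitely often has infinite $\mu_0$-measure. So a half-orbit tending to an equilibrium carries potentially long rays of both directions, in any neighborhood of that point.

We treat upward rays; the downward case is symmetric. A point is \emph{reachable} from $z$ if it is the end of an upward transversal starting at $z$. By sliding, the reachable points form an open invariant set.

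\medskip
\emph{Step 1. If the inside of a periodic orbit $c$ is its upper side, then a potentially long upward ray starts on $c$ and stays inside.}

This is clear if a tame non-periodic orbit is reachable from $c$, since such an orbit tends to an equilibrium. Otherwise, by (b), periodic orbits are dense among the reachable points. Each of them is entered from outside, so its inside is its upper side. Choose one, $c'$, that surrounds the fewest singular points.

The periodic orbits reachable from $c'$ all surround the same singular points, so they are nested. Let $E$ be the intersection of the closed discs they bound. If the continuum $E$ is not a point, its boundary contains a regular point $w$. These orbits come arbitrarily close to $w$, so the points just above $w$ are reachable from $c'$. A periodic orbit passing just above $w$ has $w$ outside, a contradiction. Thus $E$ is a single point, necessarily a center, and a ray tending to it is reachable.

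\medskip
\emph{Step 2. If $\gamma$ tends to $\infty$ and is not blocked, then for every disc $D$ a potentially long upward ray starts on $\gamma$ and avoids $D$.}

Suppose first that every disc is surrounded by a closed transversal. Choose a sequence of disjoint closed transversals surrounding larger and larger discs. Slide along $\gamma$, and wind many times in a thin annulus around each of them. This gives a ray of infinite $\mu_0$-measure.

Otherwise enlarge $D$ so that it meets $\gamma$ and no closed transversal surrounds it. If we reach a closed transversal without meeting $D$, and it is disjoint from $D$, then we are done: a tame half-orbit entering its inside tends to an equilibrium.

Put $\gamma_1=\gamma$ and $D_1=D$. Given an unblocked half-orbit $\gamma_n$ tending to $\infty$ and meeting $D_n$, take an upward arc outside $D_n$ from its tail to a point remote from $D_n$. By the previous paragraph, we may assume that the arc ends with a segment $J_n$ all of whose orbits miss $D_n$.

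If one of these orbits tends to an equilibrium, we are done. If one is periodic, then $\gamma_n$ and $D_n$ lie outside it. So its inside is its upper side, and Step 1 applies. Otherwise, by (b) and (c), an unblocked half-orbit $\gamma_{n+1}$ tending to $\infty$ starts in the interior of $J_n$. Choose a much larger disc $D_{n+1}$ and continue.

If the process never stops, sliding gives a proper upward transversal outside $D$ that contains a subarc of every $J_n$. If it meets itself, we have reached a closed transversal disjoint from $D$. If not, it is a ray, and it is potentially long by the criterion above.

\medskip
\emph{Step 3. A potentially long upward ray starts at every regular point $z$.}

If uncountably many tame non-periodic orbits are reachable from $z$, then one of them has an escaping half, and we are done. Otherwise periodic orbits are dense among the reachable points. By Step 1 we may assume that each of them has its outside as upper side. Then they all surround $z$, so they are nested.

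Let $G$ be the union of their insides. If $G$ is not the whole plane, its boundary contains a regular point $w$. The points just above $w$ are reachable, and a periodic orbit through one of them surrounds $w$. This is a contradiction, so $G$ is the plane. Concatenating upward arcs, we obtain a ray that crosses an exhausting sequence of periodic orbits. It is potentially long by the criterion.

\medskip
\emph{Step 4. Choice of the measure.}

Let $K_0=\emptyset,K_1,K_2,\dots$ be an exhaustion of $\Sigma$ by compact sets. For each potentially long upward ray $\rho\subset\Sigma\setminus K_n$, let $O_n(\rho)$ be the set of points joined to an interior point of $\rho$ by an arc of an orbit in $\Sigma\setminus K_n$. These sets are open. For each $n$, the Lindel\"of property gives countably many of them with the same union. This union contains the initial point of every such ray, since a ray can be prolonged slightly backward.

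Do the same for downward rays. Include also one ray for each center and for each family of petals. We have selected countably many potentially long rays. Add to $\mu_0$ small positive multiples of measures that make them infinite. For the resulting full transverse measure all the selected rays are long, which gives (iii). By sliding, the initial point of any potentially long ray in $\Sigma\setminus K_n$ is also the initial point of a long ray of the same direction in $\Sigma\setminus K_n$. Steps 2 and 3, together with the rays near equilibria, now give (i) and (ii).
\end{proof}

\begin{rem}\label{rem:B}
Condition (c) was not used for (iii). Moreover, every half-orbit tending to $\infty$ can be tilted into an upward ray and into a downward ray, possibly of finite length. Using this in place of Step 2, we see that (a) and (b) alone give rays of both directions from every regular point.
\end{rem}

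\begin{thebibliography}{DES}

\bibitem[AM]{AM} A. Alvarez-Parrilla and J. Muci\~no-Raymundo, \emph{Dynamics of singular complex analytic vector fields with essential singularities I}, Conform. Geom. Dyn. 21 (2017), 126--224; \emph{II}, arXiv:1906.04207.

\bibitem[Bo]{Bo} W. M. Boothby, \emph{The topology of the level curves of harmonic functions with critical points}, Amer. J. Math. 73 (1951), 512--538.

\bibitem[BD]{BD} B. Branner and K. Dias, \emph{Classification of complex polynomial vector fields in one complex variable}, J. Difference Equ. Appl. 16 (2010), 463--517.

\bibitem[Br]{Br} K. A. Broughan, \emph{The structure of sectors of zeros of entire flows}, Topology Proc. 27 (2003), 379--394.

\bibitem[C]{C} E. Calabi, \emph{An intrinsic characterization of harmonic one-forms}, in Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 101--117.

\bibitem[DG]{DG} K. Dias and A. Garijo, \emph{On the separatrix graph of a rational vector field on the Riemann sphere}, arXiv:2010.00066.

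\bibitem[DES]{DES} A. Douady, F. Estrada and P. Sentenac, \emph{Champs de vecteurs polynomiaux sur $\C$}, manuscript, 2005.

\bibitem[GGJ]{GGJ} A. Garijo, A. Gasull and X. Jarque, \emph{Local and global phase portrait of equation $\dot z=f(z)$}, Discrete Contin. Dyn. Syst. 17 (2007), 309--329.

\bibitem[HH]{HH} G. Hector and U. Hirsch, \emph{Introduction to the Geometry of Foliations}, Parts A and B, Vieweg, 1981 and 1983.

\bibitem[JM]{JM} J. Jenkins and M. Morse, \emph{Curve families $F^*$ locally the level curves of a pseudoharmonic function}, Acta Math. 91 (1954), 1--42.

\bibitem[KL]{KL} N. Kainz and D. Lebiedz, \emph{Separatrix configurations in holomorphic flows}, arXiv:2505.14594.

\bibitem[K]{K} W. Kaplan, \emph{Topology of level curves of harmonic functions}, Trans. Amer. Math. Soc. 63 (1948), 514--522.

\bibitem[L]{L} J. K. Langley, \emph{Trajectories escaping to infinity in finite time}, arXiv:1507.02861.

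\bibitem[M]{M} J. Muci\~no-Raymundo, \emph{Complex structures adapted to smooth vector fields}, Math. Ann. 322 (2002), 229--265.

\bibitem[N1]{N1} R. Nevanlinna, \emph{\"Uber Riemannsche Fl\"achen mit endlich vielen Windungspunkten}, Acta Math. 58 (1932), 295--373.

\bibitem[N2]{N2} R. Nevanlinna, \emph{Analytic Functions}, Springer, 1970.

\bibitem[W]{W} H. Whitney, \emph{Regular families of curves}, Ann. of Math. 34 (1933), 244--270.

\end{thebibliography}
\end{document}
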